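\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathit{OPT}}

\title{How Many Migrations Does Online Makespan Minimization Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online makespan minimization on $m$ identical machines when some of the $n$ jobs may be
migrated. Albers and Hellwig showed that the best deterministic competitive ratio attainable with
$o(n)$ migrations is a number $\alpha_m$ between $4/3$ and about $1.4659$. Their algorithm uses up to
$7m$ migrations for $m\geq 11$, and up to $10m$ for smaller $m$.

We strengthen both halves of this result. First, we attain the ratio $\alpha_m$ with at most $2m$
migrations for $m\geq 11$, and at most $2m+2$ for every $m$. Second, we settle the whole range of
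ratios below $\alpha_m$. For every $m$ and $1<c<\alpha_m$, exactly $(\gamma_m(c)+o(1))n$ migrations
are necessary and sufficient for ratio $c$, where $\gamma_m(c)$ is the value of an explicit linear
program. The upper bound is deterministic and the lower bound holds for randomized algorithms. For
$c\geq 1.3$ we give the limit of $\gamma_m(c)$ in closed form. For instance, on many machines the
ratio $4/3$ costs a fraction $1/2-\sqrt2/3\approx 2.86\%$ of the jobs.
\end{abstract}

\section{Introduction}
In online makespan minimization, jobs $J_1,\ldots,J_n$ with processing times $p_1,\ldots,p_n>0$ are
revealed in this order. Each must be put on one of $m\geq2$ identical machines $M_1,\ldots,M_m$ before
the next is seen. The load of a machine is the total processing time of its jobs, and the makespan is
the largest load. An algorithm is $c$-competitive if its final makespan is at most $c\cdot\OPT$ on
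every sequence, where $\OPT$ is the optimum makespan. For a randomized algorithm we take the expected
makespan on a fixed sequence.

A {\em migration\/} moves one job to another machine. Migrations are allowed at any time, including
after the last job has arrived. We ask how many of them are needed for a prescribed ratio.

\medskip
{\bf Previous work:}
Without migration, Graham's rule of always using a least loaded machine is
$(2-1/m)$-competitive~\cite{G}. The work closest to ours is by Albers and Hellwig~\cite{AH}. They gave
an $\alpha_m$-competitive algorithm with at most
$(\lceil(2-\alpha_m)/(\alpha_m-1)^2\rceil+4)m$ migrations, which is $7m$ for $m\geq11$ and $8m$ to
$10m$ otherwise. They proved that no deterministic algorithm with $o(n)$ migrations has a smaller
ratio. They also obtained ratio $5/3$ with $4m$ migrations and ratio $1.75$ with $2.5m$ migrations.
Englert, Mezlaf and Westermann~\cite{EMW} studied the model on machines of different speeds. We know
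of no improvement on these migration bounds for general $m$, and of no result determining what a
linear number of migrations achieves.

The ratio $\alpha_m$ first appeared in the work of Englert, \"Ozmen and Westermann~\cite{EOW} on
scheduling with a reordering buffer. Sun and Fan~\cite{SF} attained it with a buffer of size about
$2.068m$. In another model, each arrival allows the migration of a volume proportional to the size of
the new job; see Sanders, Sivadasan and Skutella~\cite{SSS} and the recent lower bound of Deppert et
al.~\cite{DFMV}. Neither model yields our bounds. A buffer postpones the choice of a machine, and a
bound on volume does not limit the number of moved jobs.

\medskip
{\bf Our contribution:}
In Section~\ref{sec:opt} we present an $\alpha_m$-competitive algorithm that migrates at most $2m$
jobs if $m\geq11$, and at most $2m+2$ jobs in general. For $m\geq4$ this is also within the budgets that
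\cite{AH} needs for the weaker ratios $5/3$ and $1.75$.

In Section~\ref{sec:lb} we define $\gamma_m(c)$, which is positive exactly if $c<\alpha_m$. We prove
that every $c$-competitive algorithm, randomized or not, needs $\gamma_m(c)n-3m$ migrations. In
Section~\ref{sec:more} we match this with a deterministic algorithm that uses $\gamma_m(c)n+o(n)$
migrations. Thus, for $1<c<\alpha_m$, a budget of $\gamma n+o(n)$ migrations permits the ratio $c$ if
and only if $\gamma\geq\gamma_m(c)$. The lower bound of~\cite{AH} is the deterministic case with
$\gamma=0$. For $1.3\leq c<\lim_m\alpha_m$ we show
\[
\lim_{m\to\infty}\gamma_m(c)=\Gamma(c):=\max_{K=1,2,\ldots}
\left\{\frac{2-c}{K}-(c-1)\left(\Big(\frac{c}{c-1}\Big)^{1/K}-1\right)\right\}.
\]

The arrival phase of our first algorithm is a simplified form of the one in~\cite{AH}. It uses the
load profile of~\cite{EOW}, and we pair large jobs following Graham~\cite{G2}, as \cite{AH} does. The
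savings come from a new migration phase and its analysis. A machine gives up small jobs only if its
load would otherwise be too high. A machine that has to give up many of them carries a large load, and
the total load is bounded. Our second algorithm distributes both the number and the volume of the jobs
of each size class according to a solution of the linear program.

Two questions remain open. At the ratio $\alpha_m$ itself we do not determine the optimal number of
migrations; for $m\geq11$ it lies between $(m-1)/4$ and $2m$. For $c<1.3$ we know $\gamma_m(c)$ as the
value of the linear program, but have no closed form for its limit.

\section{An optimal algorithm}\label{sec:opt}
For $a>1$ let
\[
f_m(a)=\sum_{j=1}^m\min\Big\{\frac{a-1}{m-j},\frac am\Big\},
\]
where the term for $j=m$ is $a/m$. This function is continuous and strictly increasing, and $\alpha_m$
is the solution of $f_m(a)=1$. By~\cite{AH}, the sequence $(\alpha_m)$ is non-decreasing, starts with
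$\alpha_2=4/3$, and converges to the solution $\alpha_\infty\approx1.4659$ of
$(a-1)(1+\ln\frac{a}{a-1})=1$. In this section we write
\[
\alpha=\alpha_m,\qquad \delta=\alpha-1,\qquad
w_j=\min\Big\{\frac{\delta}{m-j},\frac{\alpha}{m}\Big\},\qquad \theta=\max\Big\{\delta,\frac5{11}\Big\}.
\]
The weights $w_j$ sum to 1. We also set $d=0.436$ and $\Delta=(d-\delta)^+$, where $z^+=\max\{z,0\}$.
The following numerical lemma is proven in the appendix.

\begin{lemma}\label{lem:num}
We have $\theta\leq\delta m/(m-1)$ and $m\Delta\leq0.244$. If $m\geq11$, then $\Delta=0$.
\end{lemma}

\subsection{Description of the algorithm}
The algorithm is called {\em LAZY}. It migrates jobs only after the sequence has ended.

\medskip
{\bf Job arrival phase.} Let $L_t=(p_1+\cdots+p_t)/m$. A job is {\em small at time $t$\/} if its
processing time is at most $\theta L_t$, and {\em large at time $t$\/} otherwise. Let $S_t$ be the total
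size of those jobs among $J_1,\ldots,J_{t-1}$ that are small at time $t$.
\begin{itemize}
\item If $J_t$ is small at time $t$, it goes to a machine $M_j$ on which the jobs that are small at time
$t$ have total size at most $w_jS_t$. Such a machine exists because $\sum_jw_j=1$.
\item If $J_t$ is large at time $t$, it goes to a least loaded machine.
\end{itemize}

{\bf Job migration phase.} Let $p^i$ be the $i$-th largest processing time, with $p^i=0$ for $i>n$, and let
\[
T=\max\Big\{L_n,\ p^1,\ 3p^{2m+1},\ \max_{1\leq i\leq m}\min\{3p^{2m+1-i},\,p^i+p^{2m+1-i}\}\Big\}.
\]
We scale the processing times so that $T=1$. From now on a job is {\em small\/} if its size is at most
$\theta$, and {\em large\/} otherwise. Let $b$ be the number of large jobs. Since $\theta>1/3$, we have
$b\leq2m$. For $i\leq\min\{b,m\}$ form a {\em bundle\/} consisting of the $i$-th largest job and, if
$2m+1-i\leq b$, the $(2m+1-i)$-th largest job. Sort the bundles by non-increasing total size.

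Let $s_j$ be the total size of the small jobs on $M_j$, and let $S=\sum_js_j$. Call $M_j$ {\em thin\/} if
$s_j\leq\delta$. {\em LAZY\/} computes its final schedule by taking out all large jobs and performing
three steps. Only jobs that end on a different machine are actually migrated.
\begin{enumerate}
\item Put the largest bundles on the thin machines, one per machine, until the bundles or the thin
machines run out. Use an assignment that maximizes the number of bundles placed on a machine that held
one of their jobs. This is a bipartite matching problem.
\item Process the remaining bundles in sorted order. If a bundle fits on some machine without raising
its load above $\alpha$, put it there. Otherwise put it on the machine of smallest index that has no
bundle yet, and call the bundle {\em forced}.
\item Call a machine {\em overloaded\/} if its load now exceeds $\alpha$. From each overloaded machine
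remove small jobs, largest first, until the load is at most $\alpha$. Then put the removed jobs, one by
one, on a least loaded machine.
\end{enumerate}

\begin{theorem}\label{th:main}
LAZY is $\alpha_m$-competitive and runs in polynomial time. It uses at most $2m$ migrations if
$m\geq11$, and at most $2m+2$ migrations for every $m\geq2$.
\end{theorem}

\subsection{Analysis of the algorithm}
Let $\ell_j$ be the load of $M_j$ after Step~2, so that $\sum_j\ell_j\leq m$. Let $k_j$ be the number of
jobs removed from $M_j$ in Step~3. An overloaded machine has either no bundle or a single bundle, which
is forced. Its {\em target\/} $\tau_j$ is $\alpha$ in the first case, and $\alpha-\pi$ if it has a forced
bundle of size $\pi$. Thus $k_j$ is the least number of jobs whose removal reduces $s_j$ to at most
$\tau_j$.

\begin{lemma}\label{lem:comp}
Every bundle has size at most $1$. Every overloaded machine satisfies $\tau_j\geq w_jS$. The final
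makespan is at most $\alpha\cdot\OPT$.
\end{lemma}
\begin{proof}
We first show $\OPT\geq T$. Only the last term of $T$ needs an argument. In any schedule of the
$2m+1-i$ largest jobs, either three jobs share a machine, or one of the $i$ largest shares a machine
with another job. Otherwise $2m+1-2i$ jobs would lie on $m-i$ machines, at most two on each. Hence that
term is at most $\OPT$. If a bundle has two jobs, then $3p^{2m+1-i}>1$, and so
$p^i+p^{2m+1-i}\leq T=1$.

For a machine without a bundle, $w_jS\leq w_jm\leq\alpha$. Suppose that the $i$-th bundle has size $\pi$
and is forced onto $M_j$. Then $j\leq i$, so $S\leq m-j\pi$ and
\[
w_jS\leq(1-\pi)\,w_jm+\pi\,w_j(m-j)\leq(1-\pi)\alpha+\pi\delta=\alpha-\pi .
\]
Finally, a small job of size $p$ that is put on a least loaded machine in Step~3 leads to a load of at
most $(m-p)/m+p\leq1+\theta(m-1)/m$. By Lemma~\ref{lem:num} this is at most $\alpha$.
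\end{proof}

The running time is clearly polynomial, so it remains to count migrations. We begin with two
properties of the arrival phase.

\begin{lemma}\label{lem:three}
At any time $t$, a machine holds at most three jobs that are large at time $t$. At the end of the
arrival phase a machine holds at most three large jobs, and at most $m/5$ machines hold three.
\end{lemma}
\begin{proof}
All jobs in question were large on arrival and went to a least loaded machine. A fourth such job would
have been put on a load above $3\theta L_t>L_t$, respectively above $3\theta>1$. This exceeds the average
load. Suppose that $h\geq1$ machines hold three large jobs. When one of them received its third, all
loads exceeded $2\theta$. Hence $2\theta m+\theta h\leq m$, and $h\leq m(1-2\theta)/\theta\leq m/5$.
\end{proof}

The next lemma says that many removals occur only on machines with a high load. For $r\geq2$ define
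\[
\xi_r(k)=\frac{r+4}{r+5-k}\quad(1\leq k\leq4),\qquad
\xi_r(k)=\xi_r(4)\Big(\frac{16}{11}\Big)^{k-4}\quad(k>4).
\]

\begin{lemma}\label{lem:grow}
If $M_j$ is overloaded, then $s_j>\xi_{16/5}(k_j)\,\tau_j$. If moreover $j\leq m/2$, then
$s_j>\xi_2(k_j)\,\tau_j$.
\end{lemma}
\begin{proof}
We have $mw_j\leq\alpha\leq1+\theta\leq\frac{16}5\theta$. For $j\leq m/2$ we also have
$mw_j\leq2\delta\leq2\theta$. So it suffices to prove $s_j>\xi_r(k_j)\tau_j$ whenever $r\geq2$ and
$mw_j\leq r\theta$.

Let $t$ be the last time at which $M_j$ received a job that was small on arrival. The small jobs on
$M_j$ fall into four groups:
\begin{itemize}
\item the {\em base}, consisting of the jobs that arrived before $J_t$ and are small at time $t$;
\item the job $J_t$;
\item the set $A$ of those that arrived before $J_t$ and are large at time $t$;
\item the set $B$ of those that arrived after $J_t$.
\end{itemize}
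If there is no such $t$, all small jobs on $M_j$ belong to $B$. The base has total size at most $w_jS_t$.
This is at most $r\theta L_t$, and it is at most $w_jS\leq\tau_j$ by Lemma~\ref{lem:comp}.

Start with the base. Add $J_t$, then the jobs of $A$ in non-decreasing order of size, and then the jobs
of $B$ in order of arrival. Consider the first addition that takes the sum above $\tau_j$. Removing that
job and all later ones meets the target, so at least $k_j-1$ further additions follow. They all belong
to $A\cup B$.

By Lemma~\ref{lem:three}, $|A|\leq3$. If the $i$-th job of $A$ has size $a$, then $a>\theta L_t$, and the
sum before it is at most $(r+1)\theta L_t+(i-1)a<(r+i)a$. Adding it therefore multiplies the sum by more
than $1+1/(r+i)$. A job of $B$ was large on arrival and went to a machine of at most average load. Adding
it multiplies the sum by more than $1+\theta\geq16/11>1+1/(r+1)$. The product of the $k_j-1$ smallest
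factors available is $\xi_r(k_j)$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $M_j$ be overloaded, let $o_j=\ell_j-\alpha=s_j-\tau_j$, and let $\rho>0$.
\begin{enumerate}
\item[(a)] If $\rho\tau_j\geq1.3$, then $k_j\leq\rho o_j+4-\frac57\min\{\rho\tau_j,3\}$.
\item[(b)] If $j\leq m/2$ and $\rho\tau_j\geq1.1$, then $k_j\leq\rho o_j+4-\min\{\rho\tau_j,2\}$.
\item[(c)] If $M_j$ has no bundle, then $k_j\leq\min\{1.5+3o_j,\ 2.2(1+o_j),\ 1.8\ell_j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $\xi_{16/5}$ begins $1,\frac{36}{31},\frac{18}{13},\frac{12}7$. Its first three increments are
below $1/3$, and all later ones are at least $60/77>1/1.3$. Hence $k\leq4+z(\xi_{16/5}(k)-12/7)$ for all
$k$ and all $z\in[1.3,3]$. Take $z=\min\{\rho\tau_j,3\}$ and use $\xi_{16/5}(k_j)<1+o_j/\tau_j$ to get~(a).

The sequence $\xi_2$ begins $1,\frac65,\frac32,2$. Its first three increments are at most $1/2$, and all
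later ones are at least $1/1.1$. Part~(b) follows in the same way.

In (c) we have $\tau_j=\alpha\geq4/3$. For $k_j=1,2,3,4$, Lemma~\ref{lem:grow} gives
$o_j>0,\ 0.21,\ 0.51,\ 0.95$, respectively. Each further removal raises this bound by more than~1.
Together with $\ell_j\geq4/3+o_j$, these values give all three inequalities.
\end{proof}

To treat all $m$ at once we use the {\em padded loads\/} $\hat\ell_j=\ell_j+2\Delta$. Their sum is at most
$m+2\Delta m$. If there is a forced bundle, let $1-u$ be the size of the first one, and set
\[
\tau=d+u,\qquad e_j=\hat\ell_j-\tau .
\]
Note that $0\leq u<6/11$. A bundle is {\em early\/} if it is placed before the first forced bundle. Early
bundles have size at least $1-u$. The first forced bundle fits nowhere, so at that moment every machine
has load above $\delta+u$ and padded load at least $\tau$. In particular $e_j\geq0$.

A machine with a forced bundle has $\tau_j\geq\delta+u\geq\tau-\Delta$ and
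$\hat\ell_j-1-d\geq o_j+\Delta$. For such a machine Lemma~\ref{lem:lin} yields
\begin{align}
k_j&\leq\rho(\hat\ell_j-1-d)+4-\tfrac57\min\{\rho\tau,3\}&&\text{if }\rho(\tfrac13+u)\geq1.3,\label{eq:a}\\
k_j&\leq\rho(\hat\ell_j-1-d)+4-\min\{\rho\tau,2\}&&\text{if }\rho\geq3.5\text{ and }j\leq m/2.\label{eq:b}
\end{align}
An overloaded machine without a bundle has $e_j\geq1-u+o_j>5/11+o_j$. By Lemma~\ref{lem:lin}(c), every
machine without a bundle therefore satisfies
\begin{equation}\label{eq:c}
k_j\leq\rho e_j\qquad\text{if }\rho\geq3.5 .
\end{equation}

\begin{lemma}\label{lem:few}
If $b\leq m$, then LAZY migrates at most $2m$ jobs if $\Delta=0$, and fewer than $2m+3$ jobs in general.
\end{lemma}
\begin{proof}
Every bundle is a single job. Let $n_j$ be the number of bundles on $M_j$. We bound $\sum_j(n_j+k_j)$. If
no bundle is forced, Lemma~\ref{lem:lin}(c) bounds this sum by $b+1.8S\leq b+1.8(m-5b/11)<2m$. So assume
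that some bundle is forced.

Let $y=\min\{5/11,(0.564-2u)^+\}$, and note that $0.564-2u=(1-u)-\tau$ and $y\geq0.282-u$. Consider a
machine that is not overloaded. Just before the first forced bundle, its padded load is at least $\tau$
and at least $1-u$ times the number of its early bundles. Each later bundle adds more than $5/11$. Hence
$e_j\geq n_jy$. We will also use
\[
\textstyle\sum_je_j\leq(0.564-u)m+2\Delta m,\qquad \hat\ell_j-1-d=e_j-(1-u).
\]

{\bf Case 1:} $u\geq0.154$, or all forced bundles are on machines $M_j$ with $j\leq m/2$. Take
$\rho=3.5$ and $\kappa=2-3.5(0.564-u)=0.026+3.5u>0$. We claim that $n_j+k_j\leq\rho e_j+\kappa n_j$ for
all~$j$.
\begin{itemize}
\item For a machine without a bundle, this is (\ref{eq:c}).
\item For a machine that is not overloaded, it follows from $1-\rho y\leq0.013+3.5u\leq\kappa$.
\item For a machine with a forced bundle, use (\ref{eq:a}) if $u\geq0.154$ and (\ref{eq:b}) otherwise.
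The last term there is at least $\min\{2.5\cdot0.59,\ 3.5d\}=1.475$ in absolute value. So
$1+k_j-\rho e_j\leq5-3.5(1-u)-1.475\leq\kappa$.
\end{itemize}
Summing over $j$ and using $b\leq m$, we obtain at most $2m+7\Delta m$ migrations.

{\bf Case 2:} $u<0.154$, and some forced bundle is on a machine $M_j$ with $j>m/2$. Then each of
$M_1,\ldots,M_{\lfloor m/2\rfloor}$ has a bundle. Take $\rho=4$. Here $y>1/4$.
\begin{itemize}
\item A machine that has a bundle and is not overloaded satisfies
$n_j-4e_j\leq1-4y\leq\min\{0,\,8u-0.744\}$.
\item A machine with a forced bundle satisfies $1+k_j-4e_j\leq1+4u-\frac{20}7(d+u)<0$ by (\ref{eq:a}). If
$j\leq m/2$, then (\ref{eq:b}) also gives $1+k_j-4e_j\leq1+4u-4d\leq8u-0.744$.
\end{itemize}
With (\ref{eq:c}), the number of migrations is at most
\[
4(0.564-u)m+8\Delta m+\lfloor m/2\rfloor(8u-0.744)\leq1.884m+0.372+8\Delta m .
\]
In both cases the claim follows from $m\Delta\leq0.244$ and the fact that $\Delta=0$ implies $m\geq11$.
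\end{proof}

If $b>m$, we cannot afford to count every large job as migrated. This is where the matching in Step~1
is needed.

\begin{lemma}\label{lem:many}
If $b>m$, then LAZY migrates at most $2m+12\Delta m$ jobs.
\end{lemma}
\begin{proof}
There are exactly $m$ bundles, and every thin machine receives one in Step~1. Let $F$ be the number of
machines that are not thin. This is also the number of bundles placed in Step~2. Let $b_1$ be the number
of jobs in the bundles of Step~1.

Form a bipartite multigraph on these bundles and all machines, with one edge per job, joining its bundle
to its original machine. Delete one edge at each machine of degree three. By Lemma~\ref{lem:three}, at
least $b_1-m/5$ edges remain, and all degrees are now at most two. Hence there is a matching with at
least $b_1/2-m/10$ edges. At most $F$ of them end at machines that are not thin. So at least
$(b_1/2-m/10-F)^+$ large jobs keep their machine. For any $\omega\in[0,1]$ the number of migrations is
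thus at most
\[
b-\omega(b_1/2-m/10-F)+\textstyle\sum_jk_j .
\]
We split this amount by giving each bundle a {\em price}. A bundle of $\nu\in\{1,2\}$ jobs has price
\begin{itemize}
\item $\nu(1-\omega/2)+\omega/10$ if it is placed in Step~1;
\item $\nu+1.1\omega$ if it is placed in Step~2, plus $k_j$ if it is forced onto $M_j$.
\end{itemize}
The prices cover everything except the terms $k_j$ of machines without a bundle.

If no bundle is forced, we set $u=0$ and $\tau=d$, define $e_j$ as before, and call all bundles early.
Every padded load is then at least $\tau$, because each machine has a bundle or is not thin.

Next we give each bundle of size $\pi$ a {\em volume\/} $v$:
\[
v=\begin{cases}
\max\{\pi,\tau\}&\text{if it is placed in Step 1,}\\
d+\pi&\text{if it is early and placed in Step 2,}\\
\tau+\pi&\text{if it is neither early nor forced,}\\
\hat\ell_j&\text{if it is forced onto }M_j.
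\end{cases}
\]
We claim that $e_j$ is at least the sum of $v-\tau$ over the bundles on $M_j$. This is clear for a forced
bundle. For the other machines, consider the moment at which all early bundles have been placed. The
padded load is then at least $\tau$, and at least the size of the bundle from Step~1, if there is one.
This suffices if $M_j$ has no early bundle from Step~2. If it has some, the first of them was put on a
padded load of at least $d$, and on a thin machine of at least $\pi\geq d$, where $\pi$ is the size of the
bundle from Step~1. Since $\pi\geq\max\{\pi,\tau\}-u$ and $d=\tau-u$, the loss of $u$ is covered by the
term $-u$ in that bundle's value of $v-\tau$. Every bundle that is not early adds its own size. This
proves the claim.

There are as many bundles as machines. Hence the volumes of all bundles, together with the values $e_j$
of the machines without a bundle, sum to at most $m+2\Delta m$. It now suffices to find $\omega$ and
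$\rho\leq6$ such that $k_j\leq\rho e_j$ on machines without a bundle, and such that every bundle satisfies
\begin{equation}\label{eq:price}
\text{price}\leq2+\rho(v-1).
\end{equation}
Summation then gives at most $2m+2\rho\Delta m$ migrations. Recall that a bundle of $\nu$ jobs has size
above $5\nu/11$.

{\bf Case 1:} No bundle is forced. Take $\omega=1/2$ and $\rho=2.2$. An overloaded machine has
$e_j\geq1+o_j$, so $k_j\leq\rho e_j$ by Lemma~\ref{lem:lin}(c). The second and third columns of
Table~\ref{t:price} verify (\ref{eq:price}), with $v\geq5\nu/11$ in Step~1 and $v\geq d+5\nu/11$ in Step~2.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
bundle (not forced)&price for $\omega=1/2$&$2+\rho(v-1)$ in Case 1&$2+\rho(v-1)$ in Case 2\\
\hline
Step 1, one job&$0.8$&$\geq0.8$&$\geq0.87$\\
Step 1, two jobs&$1.55$&$\geq1.8$&$\geq1.63$\\
Step 2, one job&$1.55$&$\geq1.75$&$\geq1.56$\\
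Step 2, two jobs&$2.55$&$\geq2.75$&$\geq3.38$\\
\hline
\end{tabular}
\caption{The two sides of (\ref{eq:price}).}\label{t:price}
\end{table}

{\bf Case 2:} Some bundle is forced and $u>1/5$. Take $\omega=1/2$ and $\rho=4$. Machines without a
bundle are covered by (\ref{eq:c}). A bundle of Step~1 has $v\geq\max\{1-u,d+u\}\geq0.718$. This and the
bounds used in Case~1 give the last column of Table~\ref{t:price}. A forced bundle has size below
$4/5<10/11$ and so is a single job. Since $4\tau\geq2.544$, inequality (\ref{eq:a}) bounds its price by
\[
1.55+4(v-1)-4d+4-\tfrac57\cdot2.544<2+4(v-1).
\]

{\bf Case 3:} Some bundle is forced and $u\leq1/5$. Let $u'=\min\{u,1/11\}$, and take $\omega=7u'$ and
$\rho=6$. Again (\ref{eq:c}) covers the machines without a bundle. We check (\ref{eq:price}).
\begin{itemize}
\item Step 1, one job. The price is $1-2.8u'$, and $v\geq1-u$. We have $1-2.8u'\leq2-6u$: this is clear
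for $u\leq1/6$, and otherwise the left side is below $0.75$ while the right side is at least $0.8$.
\item Step 1, two jobs. The price is $2-6.3u'$, and $v\geq\max\{1-u,10/11\}=1-u'$.
\item Step 2, one job, not forced. The price is $1+7.7u'\leq1.16+6u$. Since $1-u\geq u+5/11$, we have
$v\geq d+u+5/11$. So the right side of (\ref{eq:price}) is at least $1.34+6u$.
\item Step 2, two jobs, not forced. The price is at most $2.7$, and $v\geq d+10/11>4/3$.
\item Forced. By (\ref{eq:a}) the price is at most
$2+6(v-1)+1.384+7.7u'-\frac57\min\{6\tau,3\}$. Here $1.384+7.7u'\leq2.084<15/7$, and
$1.384+7.7u'\leq1.7+\frac{30}7u<\frac{30}7\tau$.\qedhere
\end{itemize}
\end{proof}

Since $12\Delta m<3$, Lemmas~\ref{lem:comp}, \ref{lem:few} and \ref{lem:many} prove
Theorem~\ref{th:main}.

\section{A lower bound}\label{sec:lb}
We first note that Theorem~\ref{th:main} is optimal up to a constant factor. The sequence is the one
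used for buffers in~\cite{EOW}. Present $m$ jobs of size 1 to a deterministic algorithm with ratio below
$3/2$, and suppose that $h$ machines receive none of them on arrival. If the sequence ends here, $h$
migrations are needed. If $\lfloor m/2\rfloor$ jobs of size 2 follow, then $\OPT=2$, and
$\lfloor m/2\rfloor$ machines must end without a job of size 1. This takes $\lfloor m/2\rfloor-h$
migrations. One of the two numbers is at least $(m-1)/4$.

We now turn to ratios $c<\alpha_m$. For a probability vector $x=(x_1,\ldots,x_m)$ and $1\leq k\leq m$ let
\[
C_k(x)=\sum_{i\leq m-k}\Big(x_i-\frac{c-1}k\Big)^++\sum_{i>m-k}\Big(x_i-\frac ck\Big)^+,
\qquad \gamma_m(c)=\min_x\max_{1\leq k\leq m}C_k(x).
\]
Suppose that one unit of very small jobs is distributed according to $x$, and that $m-k$ jobs of size
$1/k$ are then put on the first $m-k$ machines. Then $C_k(x)$ is the volume that has to move to reach
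makespan $c/k$.

The number $\gamma_m(c)$ is the value of a linear program of size $O(m^2)$. It is zero exactly if some
$x$ satisfies $x_i\leq\min\{(c-1)/(m-i),c/m\}$ for all $i$, that is, exactly if $c\geq\alpha_m$. As an
example, $\gamma_2(c)=1-3c/4$ for $1<c\leq4/3$.

\begin{theorem}\label{th:lb}
Let $1<c<\alpha_m$ and $n\geq m$. For every $c$-competitive algorithm, deterministic or randomized, there
is a sequence of at most $n$ jobs on which its expected number of migrations is at least
$\gamma_m(c)n-3m$.
\end{theorem}
\begin{proof}
As in~\cite{EOW,AH}, we present many small jobs followed by some large ones. The sequence starts with
$N=n-m+1$ jobs of size 1. Let $a_1\leq\cdots\leq a_m$ be the numbers of these jobs that the machines
receive on arrival, in sorted order, and let $x_i=\mathrm E[a_i]/N$. Choose $k$ with
$C_k(x)\geq\gamma_m(c)$. Append $m-k$ jobs of size $B=\lceil N/k\rceil$. Then $\OPT\leq B$.

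Fix the random choices. Let $Z$ be the final makespan, and let $h_i$ be the number of appended jobs that
end on the machine belonging to $a_i$. That machine keeps at most $Z-h_iB$ jobs of size 1. Hence the
number of migrations is at least
\[
\textstyle\sum_i(a_i+h_iB-Z)^+ .
\]
This expression is smallest for $h_1=\cdots=h_{m-k}=1$. To see this, suppose that $h_i=0$ for some
$i\leq m-k$. Then some $i'$ has $h_{i'}\geq2$, or has $i'>m-k$ and $h_{i'}\geq1$. Since
$a_i\leq N/(k+1)\leq B$, in both cases $a_{i'}+(h_{i'}-1)B\geq a_i$. By convexity, moving one appended job
from $i'$ to $i$ does not increase the sum.

We have $\mathrm E[Z]\leq cB$ and $B<N/k+1$. By Jensen's inequality, the expected number of migrations is
at least
\[
\sum_{i\leq m-k}\big(Nx_i-(c-1)B\big)^++\sum_{i>m-k}(Nx_i-cB)^+\geq N\,C_k(x)-cm\geq\gamma_m(c)n-3m .\qedhere
\]
\end{proof}

\section{Algorithms using more migrations}\label{sec:more}
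We give a family of algorithms {\em SPREAD$(c)$}, for $1<c<\alpha_m$, that matches Theorem~\ref{th:lb}.
Let $\varepsilon=c-1$, and let $x$ be a vector attaining $\gamma_m(c)$. The migration phase computes an
optimal schedule, so we make no claim about running time.

\subsection{Description of {\em SPREAD$(c)$}}
{\bf Job arrival phase.} A {\em class\/} consists of the jobs with size in $[a,2a)$, where $a$ is an
integer power of two. Each class is scheduled separately, by the standard greedy rule for vector
balancing (cf.~\cite{Sp}). A job of size $p$ is represented by the vector $(1,p/a)$. Let $z_j$ be the sum
of the vectors of the class on $M_j$, minus $x_j$ times the sum of all vectors of the class so far. A new
job with vector $v$ goes to a machine that minimizes $\langle z_j,v\rangle$.

\medskip
{\bf Job migration phase.} Scale so that $\OPT=1$. The class $[a,2a)$ is {\em high\/} if
$2a>\varepsilon$, {\em tiny\/} if $2a\leq\varepsilon/n^2$, and {\em middle\/} otherwise. Place the high
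jobs as in an optimal schedule, with the machines ordered so that the resulting high loads satisfy
$\pi_1\geq\cdots\geq\pi_m$. Let $S$ be the total size of the middle jobs, and put
\[
\psi_j=\frac{(x_jS+\pi_j-c)^+}{x_jS}\in[0,1],
\]
with $\psi_j=0$ if $x_jS=0$.

Consider a machine $M_j$ and a middle class $i$ that has $n_i$ jobs in total, $N_{ij}$ of them on $M_j$.
Remove the $\lceil\psi_jN_{ij}\rceil+\lceil\sqrt{10n_i}\,\rceil$ largest of these from $M_j$, or all of
them if there are fewer. If, after this is done for all middle classes, $M_j$ still has load above $c$,
remove its largest job that is not high. Finally put the removed jobs, one by one, on a least loaded
machine.

\begin{theorem}\label{th:ub}
SPREAD$(c)$ is $c$-competitive. It uses at most
$\gamma_m(c)n+9m\sqrt{n(2\log_2n+1)}+m+2m/(c-1)$ migrations.
\end{theorem}

The cost of this algorithm on many machines is given by the next theorem, whose proof is in the
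appendix. Table~\ref{t:gamma} lists some values.

\begin{theorem}\label{th:limit}
Let $1.3\leq c<\alpha_\infty$. Then $\gamma_m(c)\leq\Gamma(c)$ for all $m$, and
$\lim_{m\to\infty}\gamma_m(c)=\Gamma(c)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$c$&$1.3$&$4/3$&$1.35$&$1.4$&$1.45$\\
\hline
$\Gamma(c)\approx$&$0.0442$&$0.0286$&$0.0220$&$0.0073$&$0.00044$\\
\hline
\end{tabular}
\caption{The fraction of the jobs that must be migrated for ratio $c$, as $m\to\infty$.}\label{t:gamma}
\end{table}

\subsection{Analysis of {\em SPREAD$(c)$}}
We first show that each class is distributed almost exactly according to $x$.

\begin{lemma}\label{lem:bal}
Let class $i$ have size range $[a,2a)$, $n_i$ jobs and total size $S_i$. After the arrival phase, $M_j$
holds at most $x_jn_i+\sqrt{10n_i}$ of its jobs, of total size at most $x_jS_i+a\sqrt{10n_i}$.
\end{lemma}
\begin{proof}
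Assigning a vector $v$ to $M_j$ changes $\sum_l\|z_l\|^2$ by
\[
2\Big(\langle z_j,v\rangle-\sum_lx_l\langle z_l,v\rangle\Big)+\|v\|^2\Big((1-x_j)^2+\sum_{l\neq j}x_l^2\Big).
\]
The first term is at most 0 by the choice of $j$, and the second is at most $5\cdot2$. So in the end
$\|z_j\|^2\leq10n_i$.
\end{proof}

The linear program considers only high loads equal to 0 or 1. The next lemma shows that these are the
worst case.

\begin{lemma}\label{lem:conv}
We have $\sum_j\psi_jx_j\leq\gamma_m(c)$.
\end{lemma}
\begin{proof}
We may assume $S>0$. Let $\pi_0=1$, $\pi_{m+1}=0$ and $\lambda_k=\pi_{m-k}-\pi_{m-k+1}$ for
$0\leq k\leq m$. The $\lambda_k$ are non-negative and sum to 1, and $\pi_j=\sum_{k\leq m-j}\lambda_k$. Put
$S'=\sum_j(1-\pi_j)=\sum_kk\lambda_k$. Then $S\leq S'$. By convexity,
\[
\sum_j(x_jS'+\pi_j-c)^+\leq\sum_{k=0}^m\lambda_k\Big(\sum_{j\leq m-k}(kx_j+1-c)^++\sum_{j>m-k}(kx_j-c)^+\Big)
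=\sum_{k=1}^m\lambda_k\,k\,C_k(x)\leq\gamma_m(c)S'.
\]
Since $\pi_j<c$, we have $(x_jS+\pi_j-c)^+\leq(S/S')(x_jS'+\pi_j-c)^+$. Sum over $j$ and divide by $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
Consider $M_j$ and a non-empty middle class $i$. By Lemma~\ref{lem:bal}, removing the
$\lceil\psi_jN_{ij}\rceil$ largest jobs leaves a size of at most $(1-\psi_j)x_jS_i+a\sqrt{10n_i}$. The
further removals reduce this to at most $(1-\psi_j)x_jS_i$. So the high and middle jobs left on $M_j$
have total size at most $\pi_j+(1-\psi_j)x_jS\leq c$.

All tiny jobs together have size below $\varepsilon/n$. If the load of $M_j$ still exceeds $c$, then its
jobs that are not high have total size above $\varepsilon$. The largest of them has size above
$\varepsilon/n$, and its removal brings the load down to at most $c$. Every removed job has size below
$\varepsilon$ and is put on a load of at most 1. Hence the final makespan is at most $c$.

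There are at most $2m/\varepsilon$ high jobs, since each has size above $\varepsilon/2$. The number of
jobs of a middle class $i$ removed from $M_j$ in the class-wise step is at most
\[
\psi_jx_jn_i+2\sqrt{10n_i}+2\leq\psi_jx_jn_i+9\sqrt{n_i}.
\]
There are at most $2\log_2n+1$ middle classes. By Lemma~\ref{lem:conv} and the Cauchy--Schwarz
inequality, these numbers sum to at most $\gamma_m(c)n+9m\sqrt{n(2\log_2n+1)}$. Each machine loses at most
one more job.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
By~\cite{AH}, the values $\alpha_2,\ldots,\alpha_{11}$ are
\[
\tfrac43,\ \tfrac{15}{11},\ \tfrac{11}8,\ \tfrac{125}{89},\ \tfrac{137}{97},\ \tfrac{273}{193},\
\tfrac{586}{411},\ \tfrac{1863}{1303},\ \tfrac{5029}{3517},\ \tfrac{58091}{40451}.
\]
As $\alpha_{11}>1.436$, we have $\Delta=0$ for $m\geq11$. For $m\leq10$ the listed values give
$m\Delta\leq0.244$, with equality for $m=4$, and $\delta m/(m-1)>0.47$.

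It remains to show $\delta m/(m-1)\geq5/11$ for $m\geq11$. For $m\leq20$ this follows from
$0.436\cdot20/19>5/11$. Let $m\geq20$. For $z>0$, the value $f_m(1+z)$ is a right Riemann sum over $[0,1]$
of the function $s\mapsto\min\{z/(1-s),1+z\}$, which is monotone and increases by 1 in total. Hence
\[
f_m(1+z)\leq G(z)+1/m,\qquad\text{where }G(z)=z+z\ln(1+1/z).
\]
The function $G$ is concave. At $z_0=5/11$ we have $G(z_0)<0.9833$ and $z_0G'(z_0)=G(z_0)-5/16>0.67$.
For $z=z_0(1-1/m)$ this gives $f_m(1+z)\leq0.9833+0.33/m<1$, and so $\delta>z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $\varepsilon=c-1$, $R=c/\varepsilon=1+1/\varepsilon$ and
\[
g=\Gamma(c)/\varepsilon=\max_{K\geq1}\big\{(R-2)/K-R^{1/K}+1\big\}.
\]
The condition $c<\alpha_\infty$ means $\ln R<R-2$. So the terms are positive for large $K$ and tend to 0.
Hence the maximum exists and $g>0$. We have $3<R\leq13/3$. On this interval $R-2\leq1.6\ln R$, by
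convexity and a check of the endpoints. Writing $a=R^{1/K}$, each term is therefore at most
$1.6\ln a-a+1\leq1.6\ln1.6-0.6$. Thus $g<0.16$.

{\em Lower bound.} Fix $K$, and let $k_l=\lceil mR^{-(l-1)/K}\rceil$ for $1\leq l\leq K$. Every probability
vector $x$ satisfies
\[
C_m(x)\geq\sum_{i>m-k_K}\Big(x_i-\frac cm\Big),\qquad
C_{k_l}(x)\geq\sum_{m-k_{l-1}<i\leq m-k_l}\Big(x_i-\frac{\varepsilon}{k_l}\Big)\quad(2\leq l\leq K).
\]
Each index $i$ occurs exactly once. Adding the inequalities gives
\[
K\gamma_m(c)\geq1-\frac{ck_K}m-\varepsilon\sum_{l=2}^K\Big(\frac{k_{l-1}}{k_l}-1\Big).
\]
As $m\to\infty$, the right side tends to $1-\varepsilon-\varepsilon K(R^{1/K}-1)$. Hence
$\liminf_m\gamma_m(c)\geq\Gamma(c)$.

{\em Upper bound.} Define
\[
\varphi(y)=(1+g)y\quad(0\leq y\leq1),\qquad
\varphi(y)=1+\min_{K\geq1}K\big(g-1+y^{1/K}\big)\quad(1\leq y\leq R).
\]
The definitions agree at $y=1$, and $\varphi(y)\leq g+y$ everywhere. The function is increasing. It is
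concave, because both pieces are concave and the slope to the right of 1 is at most 1. By the definition
of $g$ we have $\varphi(R)=R-1=1/\varepsilon$.

Let $0<z\leq v\leq R$ and $s=v/z$. We claim that
\begin{equation}\label{eq:phi}
\varphi(v)-\varphi(z)\leq g-1+s\qquad\text{and}\qquad\varphi(v)-\varphi(z)\leq2(s-1).
\end{equation}
If $z\leq1$, then $\varphi(v)-\varphi(z)\leq g+v-z\leq g+s-1$. Also
$\varphi(v)-\varphi(z)\leq(1+g)(v-z)\leq2(s-1)$.

If $z\geq1$, let $K$ attain the minimum in $\varphi(z)$, and put $a=z^{1/K}$. The inequality of the
arithmetic and geometric means gives $(K+1)v^{1/(K+1)}\leq Ka+s$. Using $K+1$ in $\varphi(v)$ thus proves
the first claim. Using $K$ in $\varphi(v)$ gives
$\varphi(v)-\varphi(z)\leq Ka(s^{1/K}-1)\leq a(s-1)$. Since $K$ is at least as good as $2K$ in
$\varphi(z)$, we have $g-1+a\leq2(g-1+\sqrt a)$. Hence $a\leq(1+\sqrt g)^2<2$, which proves the second
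claim.

Now set
\[
x_i=\varepsilon\Big(\varphi\big(R\,\tfrac{m-i+1}m\big)-\varphi\big(R\,\tfrac{m-i}m\big)\Big).
\]
This is a probability vector, and it is non-decreasing in $i$ by concavity. Fix $k$. The positive terms
in the two sums of $C_k(x)$ have indices $m-k'<i\leq m-k$ and $i>m-k''$, for some $k''\leq k\leq k'$. With
$y=Rk''/m$, $z=Rk/m$, $v=Rk'/m$ and $s=v/z$ we get
\[
C_k(x)/\varepsilon=\big[\varphi(v)-\varphi(z)-(s-1)\big]+\big[\varphi(y)-Ry/z\big].
\]
Since $R/z\geq s\geq1$ and $\varphi(y)\leq\min\{(1+g)y,\,g+y\}$, the second bracket is at most
$(1+g-s)^+$. By (\ref{eq:phi}), the first is at most $\min\{g,s-1\}$. The sum of these two bounds is $g$.
Hence $C_k(x)\leq\Gamma(c)$ for all $k$.
\end{proof}

\end{document}
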